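# Collective chaos of arbitrary dimension in a linearly stable ensemble of neural oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations by Ullner and Politi indicate that heterogeneous pulse-coupled oscillators can sustain high-dimensional collective motion although their Lyapunov exponents are negative. We prove that this coexistence occurs and that the dimension has no upper bound. The result holds for an open and dense set of increasing inhibitory phase-response curves, including that of the leaky integrate-and-fire neuron. A suitable choice of the frequencies makes the order parameters follow any prescribed smooth flow on a closed manifold, to any accuracy, at all times and uniformly in the network size. All nontrivial Lyapunov exponents of the finite network stay below a negative constant independent of its size. The thermodynamic limit, in contrast, can have an attracting set of arbitrarily large dimension and positive topological entropy. No delay, noise or structured connectivity is needed, and the coupling can be arbitrarily weak.

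## I. Introduction

A large system can be described through its units or through their averages, and the two descriptions need not have the same stability properties. Chaotic units may produce regular averages, because their fluctuations cancel. The opposite situation, in which stable units produce chaotic averages, is harder to understand. It is of interest in neuroscience, where one would like to combine rich spontaneous activity with reproducible spike times.

Ullner and Politi [1], building on work of Luccioli and Politi [2], found this situation in a mean-field ensemble of pulse-coupled phase oscillators with distributed frequencies. Their time-series analysis gave a collective dimension of at least four, and possibly infinite. The ten leading Lyapunov exponents were negative, as in stable chaos [3]. They attributed the regime to a non-perturbative effect of the coupling, and asked under which conditions many collective degrees of freedom become active.

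Irregular collective motion has since been reported with delayed inhibition [4], in two-population networks [5], as a long transient in a Kuramoto–Daido system [6], and with adaptive coupling [7]. The evidence for chaos in these studies is numerical.

The rigorous results point towards regularity. Finite inhibitory networks are piecewise contracting, and generically approach periodic orbits [8–10]. A continuum of identical oscillators with a monotone response of the desynchronizing sign relaxes, under mild conditions, to the asynchronous state [11,12]. For expanding maps, microscopic chaos has recently been shown to be compatible with negative mean-field exponents [13]. We know of no proof that uniformly stable finite networks of this kind can have a chaotic thermodynamic limit.

In this paper we give such a proof for the model of Ref. [1], with the unsmoothed integrate-and-fire response in place of the piecewise linear one used there. We also show that the collective dynamics can be prescribed at will, by retuning an arbitrarily small fraction of the frequencies.

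The mechanism rests on populations near a 2:1 resonance, a setting explored for smooth coupling in Ref. [14]. Here such populations remain almost asynchronous and act as a tunable filter, through which the other neurons interact. We combine this with phase averaging [15], and with the idea of realizing vector fields through auxiliary units [16].

Section II defines the model and states the result. In Sec. III we obtain the weak-coupling dynamics and construct the filter. Sections IV and V treat the macroscopic and the microscopic dynamics, and Sec. VI lists open problems. The longer estimates are in the appendices.

## II. The model

The phases obey

$$\dot\phi_i=\omega_i-\frac gN\,\Gamma(\phi_i)\sum_j\delta(t-t_j),\qquad i=1,\dots,N. \tag{1}$$

When a phase reaches 1, it is reset to 0, and then every phase is mapped to $\phi-g\Gamma(\phi)/N$. A phase may thus become slightly negative, like a potential below its reset value. If several neurons reach threshold together, the one with the lowest index fires and pushes the others back. We write $S(t)$ for the number of spikes up to time $t$, divided by $N$. The letters $C,c$ denote positive constants.

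The phase-response curve (PRC) is $C^2$ near $[0,1]$, with $\Gamma>0$ and $\Gamma'\ge\gamma>0$. Set $\kappa=\Gamma(1)-\Gamma(0)$ and

$$c_n=\int_0^1\Gamma'(\phi)\,(1-e^{2\pi in\phi})\,d\phi,\qquad r_n=\frac{\mathrm{Im}(c_n/c_{2n})}{n\,\mathrm{Re}(1/c_{2n})}. \tag{2}$$

For $n\neq0$ one has $\mathrm{Re}\,c_n>0$ and $c_n=\kappa+O(1/n)$. We call $\Gamma$ *generic* if $|r_n|$, $n\geq1$, has a positive maximum attained at a single index $n_*$, and $\mathrm{Im}\,c_{2n_*}\ne0$.

This condition is open, since $r_n\to0$ locally uniformly in $\Gamma$. It is also dense, because adding a harmonic to $\Gamma'$ changes any one $c_n$ at will. If $n$ is the smallest maximizer, a small change of $c_n$ makes it the only one, and a smaller change of $c_{2n}$ gives the second requirement.

The leaky integrate-and-fire (LIF) neuron has $\Gamma\propto e^{b\phi}$, so that

$$c_n=\frac{2\pi in\,\kappa}{b+2\pi in},\qquad r_n=\frac{\pi\kappa b}{b^2+4\pi^2n^2}.$$

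It is generic for every $b>0$, with $n_*=1$.

We now describe the frequencies. Fix $p\in(0,1]$ and a distribution $P_0$ on a compact interval of positive frequencies, with no weight on the rationals. The uniform distribution of Ref. [1] is an example. A *design* is a finite list of classes $(q_k,p_k,\nu_k)$, where the $q_k$ are positive integers and $\sum p_k=p$. A network *matches* the design within $g_0$ if:

- $0<g<g_0$ and $N>1/g_0$;
- class $k$ contains a fraction of the neurons within $g_0$ of $p_k$, and their frequencies satisfy $|\omega_i-q_k-g\nu_k|\le g^2$;
- the remaining, *background*, frequencies lie in the given interval, and their empirical measure is within $g_0$ of $(1-p)P_0$ in the Prokhorov distance.

In particular, all frequencies may be drawn from a smooth density.

When there are finitely many frequencies $\omega_k$, with fractions $p_k$, the thermodynamic limit of Eq. (1) is

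$$\partial_tQ_k+\partial_\phi\big[(\omega_k-g\Gamma E)Q_k\big]=0,\qquad E=\sum_kp_k\,[\omega_k-g\Gamma(1)E]\,Q_k(1,t), \tag{3}$$

with equal fluxes at $\phi=0$ and $\phi=1$.

**Main result.** *Let $\Gamma$ be generic. Let $F^\sigma$ be a smooth flow on a closed connected manifold $\mathcal M\subset\mathbb R^D$, let $\pi$ be the nearest-point projection onto $\mathcal M$, and let $a>0$ be small. There exist a design, constants $g_0,T>0$, and a function $Y\in\mathbb R^D$ of the Kuramoto order parameters of the classes, with the following properties.*

*(i) There is a set $\mathcal U$ of phase distributions, independent of $g$ and $N$, that contains a nonempty open set of states of every matching network. Every trajectory starting in $\mathcal U$ satisfies*

$$\big|Y(t+\sigma T/g)-F^\sigma(\pi Y(t))\big|\le a\qquad\text{for all } t\ge0,\ 0\le\sigma\le1. \tag{4}$$

*(ii) Give class $k$ the single frequency $q_k+g\nu_k$, and take a background of finitely many frequencies, within $g_0/2$ of $(1-p)P_0$. For any large $B$ and all sufficiently small $g$, Eq. (3) is well posed for initial densities bounded by $B$, and is the limit of Eq. (1). The limit set $\mathcal A$ of those densities that belong to $\mathcal U$ satisfies*

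$$\dim_H Y(\mathcal A)\ge\dim\mathcal M .$$

*If $F^\sigma$ is the unit-time suspension of a product of $d$ cat maps, the topological entropy on $\mathcal A$ satisfies*

$$h_{\rm top}\ge(1-Ca)\,d\,\frac gT\,\ln\lambda,\qquad \lambda=\frac{3+\sqrt5}{2},$$

*where $C$ depends only on the embedded flow.*

*(iii) In every matching network, for almost every initial condition, the $N-1$ Lyapunov exponents transverse to the flow are at most $-g\gamma\omega_{\min}/2$.*

## III. Theory

### A. Slow dynamics

Multiplying $g$ and the normalization $N$ by a common factor leaves Eq. (1) unchanged. We may therefore drop the requirement that the fractions add up to one, and treat the weights $w_k=p_kq_k$ as free positive numbers. The background is scaled so as to keep its share $1-p$.

A neuron of class $k$ fires at times close to $x+\mathbb Z/q_k$, where $x$ varies on the slow time $\tau=gt$. Let $\rho_k(x,\tau)$ be the density of these firing times on $\mathbb R/\mathbb Z$. It has mean one and period $1/q_k$. Let $u_k$ be the primitive of $\rho_k-1$ with zero mean, and put $W=\sum_kw_ku_k$. The activity is then $\bar E+\partial_xW$, where $\bar E$ is the total firing rate at $g=0$.

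We parametrize the detunings by drifts $v_k$, through $\nu_k=\bar E\int_0^1\Gamma-q_kv_k$. With $\{\cdot\}$ denoting the fractional part, define

$$V_k(x)=\frac1{q_k}\int_0^1\Gamma(\{q_ks\})\,\partial_xW(x+s)\,ds=\kappa\,\Pi_kW(x)-\int_0^1\Gamma'(\{q_ks\})\,W(x+s)\,ds. \tag{5}$$

Here $\Pi_k$ is the average over shifts by multiples of $1/q_k$. In Fourier space, $\hat V_k(m)=c_{m/q_k}\hat W(m)$ if $q_k$ divides $m$, and $\hat V_k(m)=0$ otherwise.

**Lemma 1** (Appendix A). *Consider networks that match a fixed design with $g_0\to0$, observed from arbitrary time origins. Along a subsequence, the distribution of the paths $x(\tau)$ of each class converges on bounded intervals. Every limit of individual paths solves*

$$dx/d\tau=v_k+V_k(x,\tau), \tag{6}$$

*and $w_k\rho_k\le C/\min(\tau,1)$. The constant is uniform when some of the weights tend to zero.*

### B. Stability of the asynchronous classes

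We use two kinds of classes. The *relays* are almost asynchronous, and have distinct nonzero drifts. The *carriers*, labelled $l=0,\dots,M$, have $q=1$, $v=0$ and a small weight $\varepsilon$. They share a velocity field $V_c$, and their contribution to $W$ is denoted by $W_c$.

By Eq. (6),

$$\partial_\tau u_k+(v_k+V_k)\,\partial_xu_k+V_k=\int_0^1V_k\rho_k\,dx. \tag{7}$$

At wavenumber $m\ne0$, the linear part of this equation for the relays with $q_k\mid m$ reads

$$\partial_\tau\hat u_k=-2\pi imv_k\hat u_k-c_{m/q_k}\Big(\sum_{\rm relays}w_{k'}\hat u_{k'}+\hat W_c\Big). \tag{8}$$

Let $A_m$ be the matrix acting on $\hat u$. We call the relay system *stable* if $\|e^{A_m\tau}\|\le Ce^{-c\tau}$ uniformly in $m$. Define

$$D_m=1+\sum_{{\rm relays},\ q_k\mid m}\frac{w_k\,c_{m/q_k}}{2\pi imv_k}.$$

Since $\det(-A_m)=D_m\prod(2\pi imv_k)$, stability implies $D_m\ne0$. The stationary solution of Eq. (8) is

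$$\hat u^s_k=-\frac{c_{m/q_k}\hat W_c}{2\pi imv_kD_m}. \tag{9}$$

It gives $\hat W=\hat W_c/D_m$. Hence $V_c=\varepsilon\sum_lG*\rho_l$, with the effective coupling function

$$G(x)=\sum_{m\ne0}\frac{c_m}{2\pi im\,D_m}\,e^{2\pi imx}. \tag{10}$$

This description survives the nonlinear terms over the time $1/\varepsilon$ on which the carriers move. Let $\delta(\tau)$ be the largest value of $\sup u_k-\inf u_k$ among the relays.

**Lemma 2** (Appendix B). *Fix a stable relay system, $M$, and $T_1,\zeta>0$. There is $\delta_0>0$ such that, for all small $\varepsilon$, every limit in Lemma 1 with $\delta(0)\le\delta_0$ satisfies*

$$\int_0^{2T_1/\varepsilon}\Big\|V_c-\varepsilon\sum_lG*\rho_l\Big\|_\infty d\tau\le\zeta,\qquad \delta(T_1/\varepsilon)\le\delta_0/2 .$$

### C. Tuning the coupling function

Equation (10) suggests amplifying selected harmonics by making $D_m$ small. The difficulty is to do so without destabilizing any of the infinitely many other wavenumbers.

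**Lemma 3.** *Let $\xi_1,\dots,\xi_J>0$ have pairwise irrational ratios, and let $\mathrm{Im}(h_jc_{2n_*})<0$ for each $j$. Then $2\,\mathrm{Re}\sum_jh_je^{i\xi_jy}$ can be approximated, uniformly on any compact set, by $\mu G(y/L)$. Here $G$ belongs to a stable relay system, $\mu>0$, and $L$ is arbitrarily large.*

*Proof.* Consider first a single pair of relays. One has frequency $2q$, weight 1 and drift $1/(4\pi qs_1)$. The other has frequency $q$, a small weight $w$ and drift $w/(4\pi qs_2)$.

At odd multiples of $q$ only the second relay responds, and its eigenvalue has real part $-w\,\mathrm{Re}\,c_{m/q}<0$. At $m=2qn$,

$$D_m=1+\frac{s_1c_n+s_2c_{2n}}{in}, \tag{11}$$

and the eigenvalues $z$ solve

$$(z+\alpha_1)(z+w\alpha_2)=w\,c_nc_{2n},\qquad \alpha_1=c_n+\frac{in}{s_1},\quad \alpha_2=c_{2n}+\frac{in}{s_2}.$$

These equations do not involve $q$. For small $w$ we have $|\alpha_1-w\alpha_2|\ge cn$, so that, uniformly in $n\ge1$,

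$$z_1=-\alpha_1+O(w),\qquad z_2=-w\left[\frac{in}{s_2}+\frac{c_{2n}}{1+s_1c_n/(in)}\right]+O(w^2). \tag{12}$$

The first root is stable. The real part of the bracket tends to $\kappa$ as $n\to\infty$, and it has the sign of

$$\mathrm{Re}\,\frac{1+s_1c_n/(in)}{c_{2n}}=(1+s_1r_n)\,\mathrm{Re}\frac1{c_{2n}}.$$

Because $c_{n_*}/c_{2n_*}$ is not real, Eq. (11) at $n=n_*$ is an affine bijection between $(s_1,s_2)\in\mathbb R^2$ and $D_m\in\mathbb C$. At $D_m=0$, dividing by $c_{2n_*}$ and taking real parts gives $s_1=-1/r_{n_*}$. Dividing by $c_{n_*}$ instead shows that $s_2\ne0$. Genericity now yields $1+s_1r_n>0$ for every $n\ne n_*$. All those harmonics are therefore stable for small $w$, and remain so near this value of $(s_1,s_2)$.

At $n=n_*$ we use the identity $z_1z_2=-wn_*^2D_m/(s_1s_2)$, together with $s_1\alpha_1=-s_2c_{2n_*}$ at $D_m=0$. They give

$$z_2=-\frac{wn_*^2}{s_2^2}\,\frac{D_m}{c_{2n_*}}\,\big[1+O(w)+O(D_m)\big]. \tag{13}$$

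Now take one pair for each $j$, with $q_j=\lfloor L\xi_j/(4\pi n_*)\rfloor$. At its critical wavenumber $m_j=2n_*q_j$, impose

$$D_{m_j}=\frac{\mu\kappa}{2\pi im_jh_j}. \tag{14}$$

The hypothesis on $h_j$ says that $\mathrm{Re}(D_{m_j}/c_{2n_*})>0$, and the argument of this number does not depend on $L$ or $\mu$. Fix $w$ so small that Eqs. (12) and (13) make each pair stable for small $\mu$. Require also that the limits of $Lv_k$, namely $n_*/(\xi_js_1)$ and $wn_*/(\xi_js_2)$, be all distinct.

For $|m|\ge C_1L$, the diagonal entries of $A_m$ are then separated by at least $c|m|/L$, while the other entries are bounded. Thus $A_m$ is diagonalized by a matrix $I+O(L/m)$, its eigenvalues have real parts $-\kappa w_k+O(L/m)$, and $D_m=1+O(L/m)$. For large $C_1$ these wavenumbers are uniformly stable.

Different pairs interact only at common multiples of $q_i$ and $q_j$. Since $q_i/q_j$ tends to an irrational number, $\mathrm{lcm}(q_i,q_j)/L\to\infty$. For large $L$, every $|m|<C_1L$ therefore involves at most one pair, and the whole system is stable.

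Finally, fix $L$ and let $\mu\to0$. The terms of Eq. (10) with $m\ne\pm m_j$ form a sawtooth plus a series with coefficients $O(m^{-2})$, so their sum stays bounded. Hence

$$\mu G(y/L)=2\,\mathrm{Re}\sum_jh_j\,\frac{c_{m_j}}{\kappa}\,e^{2\pi im_jy/L}+O(\mu).$$

As $L\to\infty$, we have $c_{m_j}\to\kappa$ and $2\pi m_j/L\to\xi_j$. ∎

## IV. Macroscopic dynamics

### A. Motion of the carriers

In the variables $y=Lx$ and $\sigma=\varepsilon L\tau/\mu$, Lemma 2 leads to an equation of the form

$$\frac{dy}{d\sigma}=\sum_{l=0}^M\big\langle H(y-y')\big\rangle_l+\text{error}. \tag{15}$$

Here $\langle\cdot\rangle_l$ averages $y'$ over carrier class $l$, and $H(y)\approx\mu G(y/L)$. We construct an $H$ for which each class forms a narrow packet, and the packets follow the prescribed flow.

Extend the vector field to a tubular neighbourhood of $\mathcal M$ by $F(Y)=F(\pi Y)-2(Y-\pi Y)$. The distance from $\mathcal M$ then decays as $e^{-2\sigma}$. Polynomials are spanned by powers of linear forms, so each component can be approximated uniformly by a finite sum

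$$F_k(Y)\approx\sum_{h:\,k(h)=k}f_h(\ell_h(Y)),$$

with linear forms $\ell_h$ and polynomials $f_h$ in one variable.

Take a reference packet 0, packets $k=1,\dots,D$, and one auxiliary packet for each $h$. Write their centres as $y_l^0+\eta_l$, and consider

$$\dot\eta_0=0,\qquad \dot\eta_k=\sum_{h:\,k(h)=k}f_h(\eta_k-\eta_h),\qquad \dot\eta_h=-\Lambda e_h, \tag{16}$$

where $Y_k=\eta_k-\eta_0$ and $e_h=\eta_h-\eta_{k(h)}+\ell_h(Y)$. Equivalently,

$$\dot Y_k=\sum_{h:\,k(h)=k}f_h(\ell_h(Y)-e_h),\qquad \dot e_h=-\Lambda e_h+O(1),$$

where the last term does not depend on $\Lambda$.

Choose a fine approximation of $F$, then a small $e_*$, then a large $\Lambda$. Every solution that starts with $\mathrm{dist}(Y,\mathcal M)\le a$ and $|e_h|\le e_*$ keeps $|e_h|\le e_*$ up to $\sigma=2$, and has $|e_h(1)|\le e_*/4$. By Gronwall's inequality, $Y$ stays within $a/10$ of $F^\sigma(Y(0))$ during that time.

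Each right-hand side in Eq. (16) has the form $\sum_{l'\ne l}H_{ll'}(\eta_l-\eta_{l'})$. For the auxiliary packets this follows from $Y_k=(\eta_k-\eta_h)-(\eta_0-\eta_h)$. Moreover, the arguments remain in a bounded window.

Put $y_l^0=2^lK$ with $K$ large. The windows around the points $y_l^0-y_{l'}^0$, $l\ne l'$, are then disjoint, and they avoid $[-2,2]$. We can thus choose one smooth, compactly supported function $H_0$ that reproduces every $H_{ll'}$ on its window. Near the origin we set $H_0(y)=-\Lambda'y$, with $\Lambda'>3+M\max|H_{ll'}'|$.

It remains to meet the sign condition of Lemma 3. Let $\chi$ be the convolution of $(1-|y|)_+^2$ with itself. This function is even, $C^2$ and supported in $[-2,2]$, and

$$\hat\chi(\xi)=\left[\frac{4(\xi-\sin\xi)}{\xi^3}\right]^2\ge\frac c{(1+\xi^2)^2}.$$

Set $H=H_0+\Lambda''\chi$, where $\Lambda''$ is large in modulus and has the sign of $-\mathrm{Im}\,c_{2n_*}$. Since $\hat H_0$ decays rapidly, $\mathrm{Im}(\hat H(\xi)c_{2n_*})<0$ for all $\xi$. The Riemann sums of

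$$H(y)=\frac1\pi\,\mathrm{Re}\int_0^\infty\hat H(\xi)\,e^{i\xi y}\,d\xi,$$

with nodes in irrational ratios, satisfy the hypotheses of Lemma 3. So $\mu G(y/L)$ can approximate $H$ on any compact set. The added term changes neither the windows nor $H'(0)$. For point packets it only adds a common drift.

Let $\mathcal C$ be the set of carrier configurations with

$$\mathrm{dist}(Y,\mathcal M)<a,\qquad |e_h|<e_*,\qquad\text{all packet widths}<r. \tag{17}$$

Suppose that the supremum of the error in Eq. (15) has integral at most $\zeta$ over $0\le\sigma\le2$. For small $r$, our choice of $\Lambda'$ makes two paths of one packet approach each other at rate at least 2, apart from the error. The widths are therefore at most $re^{-2\sigma}+2\zeta$. Up to the common drift, the centres obey Eq. (16) with an integrated error $O(r+\zeta)$.

Choose $r$ small, and then $\zeta\ll r$. Any configuration starting in the closure of $\mathcal C$ then satisfies Eq. (17) at $\sigma=1$ with all three bounds halved. Its $Y$ stays within $a/5$ of $F^\sigma(Y(0))$ up to $\sigma=2$.

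### B. Order parameters of the finite network

The remaining parameters are fixed in the following order. Lemma 3 provides relays, $L$ and $\mu$ such that $|\mu G(y/L)-H(y)|\le\zeta/4$ on an interval containing all the windows, with $L$ much larger than that interval. Lemma 2, with $T_1=\mu/L$ and tolerance $\zeta/(2L)$, provides $\delta_0$ and $\varepsilon$. The error in Eq. (15) then has the required bound. Put $T=T_1/\varepsilon$.

Let $\mathcal U$ consist of the phase distributions with $\delta<\delta_0$ whose carriers, at positions $y=-L\phi$ modulo $L$, belong to $\mathcal C$. In terms of phases, $\delta$ is the largest value of $q_k^{-1}$ times the discrepancy of relay $k$ from the uniform distribution. The background is unconstrained.

We claim that, for small $g_0$, any trajectory that is in $\mathcal U$ at time $t_0$ is again in $\mathcal U$ at time $t_0+T/g$. Furthermore, up to $t_0+2T/g$, its widths stay below $3r$, and its $Y$ stays within $a$ of the orbit of $Y(t_0)$.

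If this failed, there would be a sequence of counterexamples with $g_0\to0$. Lemma 1 gives a limit with $\delta(0)\le\delta_0$ and carriers in the closure of $\mathcal C$. By Lemma 2 and Sec. IV A, this limit satisfies all the claimed inequalities with a margin.

These inequalities pass back to the sequence. The centres converge uniformly. The widths are controlled because Eq. (6) holds for *every* limit path. The discrepancy at $\tau=T$ converges because the limit has no atoms. This is a contradiction, and the claim follows.

The claim can be iterated indefinitely. Let $Z_l=\langle e^{2\pi i\phi}\rangle_l$ be the Kuramoto order parameter of carrier class $l$. Up to $O(r)$,

$$Y_k=\frac L{2\pi}\arg(Z_0\bar Z_k)-(y_k^0-y_0^0), \tag{18}$$

and from now on this is the definition of $Y$. The collective variables are thus the time lags between the volleys of different classes.

Any time interval of length $T/g$ lies within two consecutive steps of the iteration. We obtain Eq. (4) with $Ca$ in place of $a$, where $C$ depends only on the prescribed flow. Starting the construction with $a/C$ proves (i).

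Property (i) constrains every trajectory in $\mathcal U$. For an irrational flow on a $d$-torus, each of them fills that torus down to any prescribed resolution, once $a$ is small. For a uniquely ergodic flow, time averages converge uniformly, so Eq. (4) transfers averages and correlations at bounded lags to the network, with errors that vanish with $a$. The horocycle flow is uniquely ergodic [17] and mixing, and so yields decaying correlations over any prescribed range of lags.

### C. Dimension and entropy

**Lemma 4** (Appendix C). *Let the number of frequencies be finite. For large $B$ and sufficiently small $g$, initial densities $Q_k\le B$ generate a unique global solution of Eq. (3) with $Q_k\le2B$. The Prokhorov distance between such a solution and a finite network with the same frequencies obeys*

$$\mathrm{dist}(t)\le Ce^{Ct}\,[\mathrm{dist}(0)+1/N].$$

*The same bound, without $1/N$, holds between two solutions.*

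Let $\mathcal B$ be the set of densities in $\mathcal U$ bounded by $B$. Lemma 4 defines a continuous semiflow $\Phi_t$ on the compact closure $\mathcal K$ of their orbits. The limit set $\mathcal A=\bigcap_t\Phi_t\mathcal K$ is compact and invariant, and it attracts $\mathcal B$. Every element of $\mathcal B$ is a limit of finite configurations in $\mathcal U$, so Eq. (4) holds on $\mathcal K$.

For large $B$ there is a continuous map $\iota:\mathcal M\to\mathcal B$ with $Y\circ\iota=\mathrm{id}$. To define it, spread each carrier class uniformly over a width $r/2$, with $e_h=0$, and make all other classes uniform.

The map $\pi Y\Phi_t\iota$ is homotopic to the identity of $\mathcal M$. It has degree one modulo 2, and is therefore onto. Letting $t\to\infty$ and using compactness gives $\pi Y(\mathcal A)=\mathcal M$. Since $\pi$ is Lipschitz, $\dim_HY(\mathcal A)\ge\dim\mathcal M$.

For the entropy we use a lifting argument in the style of Franks [18]. The universal cover of the suspension has coordinates $(z^u,z^s,s)\in\mathbb R^d\times\mathbb R^d\times\mathbb R$ and metric

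$$\lambda^{2s}|dz^u|^2+\lambda^{-2s}|dz^s|^2+ds^2 .$$

The flow is translation in $s$. Fix a small $r_0$, depending only on $\mathcal M$, and start from the image under $\iota$ of the disc $|z^u|\le r_0$, $z^s=s=0$.

Lift the curves $\pi Y$ to the cover. By Eq. (4), each step of duration $T/g$ departs from the flow by at most $Ca$. After $n$ steps,

$$s(n)\ge(1-Ca)n,\qquad |z^u(n)-z^u(0)|\le Ca\sum_j\lambda^{-s(j)}\le r_0/2 .$$

Brouwer's theorem implies that $z^u(n)$ takes every value in the disc of radius $r_0/2$. Select values in that disc separated by a large multiple of $\lambda^{-(1-Ca)n}$. There are at least $c\lambda^{d(1-Ca)n}$ of them.

Any two of the corresponding lifted curves start within $2r_0$ of each other, and end more than $3r_0$ apart. At some time their distance is exactly $3r_0$. Since $r_0$ is small, this is also their distance in $\mathcal M$. By uniform continuity of $\pi Y$, the orbits are separated in $\mathcal K$ by an amount independent of $n$. The entropy on $\mathcal K$ equals that on $\mathcal A$, which carries all invariant measures. This proves (ii).

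Two of the selected initial points are at most $C\lambda^{-(1-Ca)n}$ apart. The thermodynamic limit therefore amplifies exponentially small perturbations to a finite size within $n$ steps.

## V. Microscopic dynamics

The stability of the finite network follows from the averaging argument used for inhibitory networks in Refs. [8,9]. We include it to obtain a rate independent of $N$.

Express an infinitesimal perturbation through the time shifts $\theta_i=\delta\phi_i/\omega_i$, which are constant between spikes. If neuron $j$ fires, its spike is advanced by $\theta_j$. Neuron $i$ then receives it at a phase displaced by $\omega_i(\theta_i-\theta_j)$. Hence

$$\theta_i^+-\theta_j=\Big[1-\frac gN\Gamma'(\phi_i)\Big](\theta_i-\theta_j),\qquad\theta_j^+=\theta_j. \tag{19}$$

This map is invertible, so the initial conditions that lead to simultaneous threshold crossings form a null set.

On all other orbits, each spike multiplies $\max\theta-\min\theta$ by at most $1-g\gamma/N$. This quantity is a norm on perturbations modulo the flow direction, and by time $t$ it has contracted by at least the factor $e^{-g\gamma S(t)}$. For small $g$, $\liminf S(t)/t\ge\omega_{\min}/2$. This proves (iii).

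The reset explains why (ii) and (iii) are compatible. In a finite network, a neuron reaches threshold and leaves the reset point with the same speed $\omega$. In Eq. (3) these speeds differ, and the reset stretches phase differences by

$$\frac{\omega-g\Gamma(0)E}{\omega-g\Gamma(1)E}>1 .$$

At finite $N$, this expansion is stored in the jumps that occur when two spikes exchange order. An infinitesimal perturbation does not encounter these jumps, whereas one of fixed size encounters more and more of them as $N$ grows. Linearization and the limit $N\to\infty$ do not commute.

## VI. Discussion and open problems

Uniformly negative Lyapunov exponents place no bound on the dimension of the collective motion of Eq. (1), nor do they prevent its thermodynamic limit from being chaotic. This holds for LIF neurons with instantaneous inhibition, and strong coupling is not required. Since $p$ is arbitrary, the necessary frequency distributions occur arbitrarily close, in total variation, to any compactly supported density of positive frequencies.

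The result has limits. It does not cover the continuous, non-monotone PRC or the parameter values simulated in Ref. [1]. The tuned frequencies depend on $g$ and span a wide range. The collective motion is slow, and the carriers form a small, though $N$-independent, fraction of the ensemble. Whether a narrow unimodal distribution can produce the same behavior remains open.

Properties (i) and (iii) allow smooth frequency densities. Property (ii) uses finitely many frequencies, because the density bound in Lemma 4 does. It would be useful to remove that restriction, and to decide whether typical orbits of Eq. (3) have positive exponents.

## Appendix A: The weak-coupling limit

Kicks only delay a neuron, so its interspike intervals are at least $1/\omega_i$. The increment of $S$ over $[s,t)$ thus satisfies $S[s,t)\le C(1+t-s)$. It follows that phases stay above $-Cg$, that the intervals equal $1/\omega_i+O(g)$, and that $\phi_i=\omega_i(t-t_{\rm last})+O(g)$.

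**Firing order.** When a neuron fires, no member of its class has a negative phase. Suppose instead that $j$ fires at time $t$, while $i$ has been negative since a kick at time $s$. Put $I=S[s,t)>0$. Then

$$\omega_i(t-s)\le gI\,[\Gamma(0)+O(g)].$$

In particular $t-s=O(g)$, so $\phi_j=1-O(g)$ throughout this interval. Since $j$ reaches threshold,

$$\omega_j(t-s)\ge gI\,[\Gamma(1)-O(g)].$$

The two inequalities contradict $\kappa>0$, because $\omega_i/\omega_j=1+O(g^2)$.

Kicks preserve the order of the phases. We exchange labels whenever two phases of one class cross between kicks. The $N_k$ members of class $k$ then fire cyclically, and their speeds are $\omega_k+O(g^2)$, where $\omega_k=q_k+g\nu_k$. If $t_j$ are the ordered spike times of the class and $t_j^+=t_{j+N_k}$, then

$$\omega_k(t_j^+-t_j)=1+g\int_{[t_j,t_j^+)}\Gamma\big(q_k(t-t_j)\big)\,dS+O(g^2). \tag{A1}$$

**Spacing.** For $j<j'\le j+N_k$, put $\Delta=t_{j'}-t_j$ and $I=S[t_j,t_{j'})$. Let $\Delta^+$ and $I^+$ be the same quantities one cycle later. Subtracting two copies of Eq. (A1) gives

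$$\omega_k(\Delta^+-\Delta)=g\Gamma(1)I^+-g\Gamma(0)I+O(g\Delta+g^2).$$

Since $I^+\ge(j'-j)/N$, the quantity $\tilde\Delta=\omega_k\Delta-g\Gamma(0)I$ satisfies

$$\tilde\Delta^+\ge(1-Cg)\tilde\Delta+g\kappa\,\frac{j'-j}N-Cg^2 .$$

Iterating up to time $\tau/g$ yields

$$\Delta\ge c\min(\tau,1)\,\frac{j'-j}N-Cg. \tag{A2}$$

**Limit.** Number the spikes of neuron $i$ from zero. Define $x_i(gn)$ as the time of spike number $nq_k$, minus $n$, and interpolate linearly. By Eq. (A1) these paths are uniformly Lipschitz, so their empirical distributions converge along a subsequence. Equation (A2) gives the density bound of Lemma 1.

In the variables $(x,\tau)=(t\bmod1,\,gt)$, the contribution of class $k$ to the measure $g\,dS$ converges weakly to $w_k\rho_k\,dx\,d\tau$.

The background contribution becomes uniform. Indeed, over a window of length $T_2$, the spikes of a neuron form an arithmetic progression up to $O(gT_2)$. For $m\ne0$,

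$$\frac1{T_2}\Big|\sum_{\rm spikes}e^{2\pi imt}\Big|\le C\min\Big(1,\frac1{T_2|\sin(\pi m/\omega)|}\Big)+O(mgT_2).$$

The first term is continuous in $\omega$. Its $P_0$-average tends to zero as $T_2\to\infty$, because $P_0$ gives no weight to the rationals. Therefore $g\,dS\to(\bar E+\partial_xW)\,dx\,d\tau$.

Summing the phase balance over cycles gives

$$x_i(\tau)-x_i(0)=\frac1{q_k}\int_0^{\tau/g}\Gamma(\phi_i)\,g\,dS-\frac{\nu_k\tau}{q_k}+o(1).$$

Suppose that $x_i\to x$. The integrand then approaches $\Gamma(\{q_k(t-x(\tau))\})$, uniformly away from the curves $t\equiv x(\tau)$ modulo $1/q_k$. These curves have zero limiting measure, since that measure has a density. Passing to the limit gives Eq. (6). ∎

## Appendix B: Nonlinear response of the relays

Constants in this appendix do not depend on $\varepsilon\le1$. Equation (5) gives $\|V_k\|_\infty\le C(\delta+\varepsilon)$ for every class. Relative to the uniform drift, paths move by at most $\int\|V_k\|_\infty d\tau$. Gronwall's inequality then yields

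$$\delta(\tau)\le e^{C\tau}(\delta(0)+\varepsilon). \tag{B1}$$

**Densities.** For $\tau\ge1$, all the products $w_l\rho_l$ are bounded and the velocity fields are Lipschitz. Along almost every characteristic of relay $k$, the density $\varrho$ obeys $\dot\varrho=-\varrho\,\partial_xV_k$, with

$$\partial_xV_k=\kappa w_k(\varrho-1)+\kappa\sum_{l\ne k}w_l\Pi_k(\rho_l-1)+O(\delta+\varepsilon).$$

The sum runs over all other classes, including the carriers. It is not small pointwise, but it is almost a total derivative. By Eq. (7), along the characteristic and along each of its shifts,

$$\frac d{d\tau}(w_lu_l)=(v_k-v_l)\,w_l(\rho_l-1)+O(\delta+\varepsilon).$$

Since $v_k\ne v_l$, the second term of $\partial_xV_k$ equals $\dot J+O(\delta+\varepsilon)$, where $|J|\le C(\delta+\varepsilon)$. Hence $\tilde\varrho=\varrho e^J$ satisfies

$$d\tilde\varrho/d\tau=-\kappa w_k\tilde\varrho\,(\tilde\varrho-1)+O(\delta+\varepsilon).$$

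Let $R(\tau)$ be the largest essential supremum of $\rho_k-1$ among the relays. It is continuous for $\tau\geq1$, because $\dot\varrho$ is bounded. As $\rho_k$ is bounded and has mean one, $\delta\le R$ and $\|\rho_k-1\|_2^2\le CR$. Integrating the equation for the positive part of $\tilde\varrho-1$ gives, for $1\le\tau_0\le\tau$,

$$R(\tau)\le C\Big[e^{-c(\tau-\tau_0)}R(\tau_0)+\varepsilon+\delta(\tau)+\int_{\tau_0}^\tau e^{-c(\tau-s)}\delta(s)\,ds\Big]. \tag{B2}$$

**Deviation from the stationary response.** We have $|\hat W_c(m)|\le C\varepsilon/|m|$ and, by Eq. (7), $|\partial_\tau\hat W_c(m)|\le C\varepsilon(\delta+\varepsilon)$. Equation (9) therefore gives

$$\|u^s\|_\infty\le C\varepsilon,\qquad\|\partial_\tau u^s\|_2\le C\varepsilon(\delta+\varepsilon).$$

The stationary equation $v_k\partial_xu_k^s=-V_k^s$, together with Eq. (5), also gives $\|\partial_xu^s\|_\infty\le C\varepsilon$.

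Put $\tilde u=u-u^s$. It solves the homogeneous part of Eq. (8), with a forcing made of $\partial_\tau u^s$ and $V_k(\rho_k-1)$. This forcing has $L^2$ norm at most $C(R+\varepsilon)^{3/2}$. Stability and Parseval's identity imply

$$\|\tilde u(\tau)\|_2\le Ce^{-c(\tau-\tau_0)}\big(R(\tau_0)+\varepsilon\big)+C\int_{\tau_0}^\tau e^{-c(\tau-s)}(R+\varepsilon)^{3/2}ds. \tag{B3}$$

A continuous periodic function $f$ with zero mean and $f'\le A$ satisfies $\|f\|_\infty^3\le3A\|f\|_2^2$. To see this, note that the graph of $|f|$ lies above a triangle of slope $A$ on one side of its maximum. Consequently,

$$\|\tilde u\|_\infty^3\le C(R+\varepsilon)\,\|\tilde u\|_2^2. \tag{B4}$$

**Closing the estimates.** Let $\beta>0$ be small. Use Eq. (B1), and Eq. (B2) started at time 1. We can choose $\tau_0$ large, and then $\delta_0$ and $\varepsilon\le\beta$ small, so that

$$R(\tau_0)\le\beta,\qquad\int_0^{\tau_0}(\delta+\varepsilon)\,d\tau\le\beta .$$

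Set $b(\tau)=\beta e^{-c(\tau-\tau_0)/2}$. Let $X(\tau)$ be the larger of 1 and the supremum of $(R+\varepsilon)/(b+\varepsilon)$ over $[\tau_0,\tau]$. Equation (B3) gives

$$\|\tilde u\|_2\le Cb+CX^{3/2}(b+\varepsilon)^{3/2}.$$

Insert this in Eq. (B4), use $\delta\le2\|\tilde u\|_\infty+C\varepsilon$, and return to Eq. (B2). The outcome is

$$X\le C\big(1+X^{1/3}+\beta^{1/3}X^{4/3}\big).$$

The function $X$ is continuous and starts at 1. For small $\beta$ it therefore stays below a fixed constant. It follows that

$$\delta\le C(b+\varepsilon),\qquad\|\tilde u\|_\infty\le C\big(b+\varepsilon^{1/3}b^{2/3}+\varepsilon^{4/3}\big).$$

By Eq. (5), the integrand in Lemma 2 is at most $C\|\tilde u\|_\infty$. Its integral is thus at most $C(\beta+T_1\varepsilon^{1/3})$. Moreover, $\delta(T_1/\varepsilon)\to0$ as $\varepsilon\to0$. Choosing $\beta$, $\delta_0$ and $\varepsilon$ in this order proves the lemma. ∎

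## Appendix C: The thermodynamic limit

Here the fractions are normalized to add up to one. Work on a window of length $1/(2\omega_{\max})$, during which each neuron fires at most once. Assume that $Q_k\le2B$ initially, and put $E_*=4B\omega_{\max}$.

Drive the ensemble with a prescribed $S$ such that $S(0)=0$ and $0\le S'\le E_*$. For small $g$, all speeds lie in $[\omega_k/2,\omega_k]$, and densities grow by less than a factor 2. The fraction $\mathcal TS(t)$ that has fired by time $t$ therefore also satisfies $0\le(\mathcal TS)'\le E_*$.

**Comparison.** Consider a second ensemble at Prokhorov distance at most $\theta$. It is driven by a bounded nondecreasing $\tilde S$, which is either continuous or made of jumps $1/N$. By Strassen's theorem, the units can be paired so that all but a fraction $\theta$ of the pairs have equal frequencies and phases within $\theta$.

In the variable $\psi=\int d\phi/\Gamma$, the dynamics reads

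$$d\psi=(\omega/\Gamma)\,dt-g\,dS,$$

up to $O(N^{-2})$ per kick. Continue both paths through threshold without resetting them. By Gronwall's inequality, paired phases differ by at most

$$\theta'=C\big(\theta+g\|S-\tilde S\|_\infty+1/N\big).$$

The first path has speed at least $\omega_k/2$, so the firing times differ by at most $C\theta'$. After both resets, the phases again differ by at most $C\theta'$. At any time, the pairs in which exactly one member has fired form a fraction at most $CB\theta'$. The two spike counts thus differ by at most $CB\theta'$.

For identical initial data and small $gB$, this makes $\mathcal T$ a contraction, which gives local existence and uniqueness. For two self-consistent ensembles, the term $g\|S-\tilde S\|_\infty$ can be absorbed. Their distance throughout the window is then at most $C_B(\theta+1/N)$.

**Global density bound.** Follow $Q_k$ along a characteristic. Between resets it grows by the factor

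$$\exp\Big(g\int\Gamma'E\,dt\Big)\le1+C_0g\le2 .$$

The constant $C_0$ does not depend on $B$, because each neuron fires a bounded number of times during one cycle. At a reset, the density is multiplied by

$$\frac{\omega_k-g\Gamma(1)E}{\omega_k-g\Gamma(0)E}\le1-\frac{g\kappa E}{\omega_k}\le1-\frac12\,g\kappa p_kQ_k(1,t).$$

Choose $B\ge2C_0/(\kappa\min p_k)$. If the density on arrival at threshold is at least $B$, it is no larger at the next arrival. If it is below $B$, the next value is below $2B$. Hence $Q_k\le2B$ at all times. The local construction and the comparison can therefore be iterated, which proves Lemma 4. ∎
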